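\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\init}{\operatorname{in}}

\title{Local fusion and the perfection of tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Zhang proved that tracts satisfying their modified strong fusion axiom are perfect, and asked for a criterion for perfection that is stable under products. We introduce locally fused tracts and show that they are perfect. This class contains the tracts of Baker and Zhang, is closed under products and tropical extensions, and includes Krasner's hyperfields $K/(1+\fa)$ attached to valued fields. For reduced tracts, and for the hyperfield of square classes of a field, our criterion is also necessary. We then prove that no rule involving a bounded number of sums at a time can characterize perfection for all tracts.
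\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A tract $F$ is {\bf perfect} if the vectors of every $F$-matroid are orthogonal to its covectors. Baker and Bowler \cite{BB}, building on work of Dress and Wenzel \cite{DW}, showed that weak and strong matroids agree over a perfect tract, and that partial fields and doubly distributive hyperfields are perfect. Bowler and Pendavingh \cite{BP} proved that stringent hyperfields are perfect.

\medskip

The most general algebraic criterion we know of is due to Baker and Zhang \cite[Theorem 4.1]{BZ}: their {\bf modified strong fusion axiom} implies perfection. It covers the examples above, and Le and Lowen \cite{LL} have used it to show that almost all finite hyperfields are perfect. However, the axiom already fails for the product of two copies of the sign hyperfield, and \cite[Section 1.6]{BZ} asks for a criterion which covers stringent hyperfields and partial fields and survives finite products.

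\medskip

We prove that a strictly weaker condition, {\bf local fusion}, implies perfection, and this answers their question. One would like to go further and find a fusion rule that is equivalent to perfection. We do this for two classes of tracts, and we show that for arbitrary tracts no such rule exists.

\subsection{Tracts and fusion axioms}

As in \cite{BB}, a {\bf tract} $F=F^\times\cup\{0\}$ is given by an abelian group $F^\times$ and an $F^\times$-stable subset $N=N_F$ of the semiring $\NN[F^\times]$ such that $0\in N$, $1\notin N$, and $1+\epsilon\in N$ for exactly one $\epsilon\in F^\times$. We write $-\alpha$ for $\epsilon\alpha$. A {\bf morphism} of tracts is a homomorphism of multiplicative groups which maps $N_F$ into $N_{F'}$.

Elements of $\NN[F^\times]$ are called {\bf sums}, and those in $N$ are called {\bf null}. The terms of a sum $\alpha$ are counted with multiplicity, and $\|\alpha\|$ is their number. We abbreviate
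\[
\alpha^\circ:=\alpha-\alpha,\qquad\qquad \alpha\approx\beta\ :\Longleftrightarrow\ \alpha-\beta\in N.
\]
The relation $\approx$ is symmetric, but it need not be transitive. In a hyperfield, a sum is null when the corresponding hypersum contains $0$. In a partial field $(G,R)$, it is null when it vanishes in the ring $R$.

The following axioms all appear in \cite{BZ}. Greek letters denote sums.
\begin{itemize}
\item[(I)] The set $N$ is closed under addition (and hence is an ideal).
\item[(F)] For $z\in F$: $\ \alpha+z,\ \beta-z\in N$ implies $\alpha+\beta\in N$.
\item[(MSF)] For $\gamma=0$ or $\gamma\notin N$: $\ \alpha+\gamma,\ \beta-\gamma\in N$ implies $\alpha+\beta\in N$, provided that $\|\alpha+\beta\|\geq4$.
\item[(FR6)] $\alpha\approx\beta$ and $\gamma\approx\delta$ imply $\alpha\gamma\approx\beta\delta$.
\end{itemize}
Dropping the proviso in (MSF) gives the {\bf strong fusion axiom} (SF). We call a tract {\bf fuzzy} if it satisfies (I) and (FR6). These are the simplified fuzzy rings of \cite[Appendix B]{BB}, and they include all hyperfields and partial fields.

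\subsection{The local fusion axiom}

If (I) holds and $\alpha+\gamma$ and $\beta-\gamma$ are null, then so is $\alpha+\beta+\gamma^\circ$. A fusion axiom says when the summand $\gamma^\circ$ may be discarded. We will ask for this only when $\alpha+\beta$ has a null power and $\gamma$ can be made small in every possible sense.

By a {\bf valuation} on $F^\times$ we mean any group homomorphism $|\cdot|$ from $F^\times$ to a totally ordered abelian group, written multiplicatively. No compatibility with $N$ is required.

\begin{df}\label{df:local}
A sum $\sigma$ is {\bf nilpotent} if $\sigma^k\in N$ for some $k\geq1$. It is {\bf locally null} if the following holds for every valuation on $F^\times$. Write $\sigma=z_1+\dots+z_n$ with $z_i\in F^\times$ and $|z_1|\geq\dots\geq|z_n|$. Then there is a sum $\gamma$ such that
\[
\sigma+\gamma^\circ\in N\qquad\text{and}\qquad |g|^2\leq|z_2z_4|\ \text{ for every term $g$ of $\gamma$}.
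\]
When $n\leq3$, the second condition is understood to mean $\gamma=0$.
\end{df}

In particular, no term of $\gamma$ is larger than the largest term of $\sigma$, and a locally null sum with at most three terms is null.

\begin{df}
A tract is {\bf locally fused} if it is fuzzy and satisfies the {\bf local fusion axiom}:
\begin{itemize}
\item[(LF)] Every nilpotent, locally null sum is null.
\end{itemize}
\end{df}

Our main theorem is the following.

\begin{thm}\label{thm:main}
Locally fused tracts are perfect. In particular, weak and strong matroids over such a tract coincide.
\end{thm}

The next result shows that Theorem~\ref{thm:main} contains \cite[Theorem 4.1]{BZ} and goes beyond it. Tropical extensions are recalled in Section~\ref{sec:closure}.

\begin{prop}\label{prop:class}
The following tracts are locally fused:
\begin{enumerate}
\item every tract satisfying \textup{(MSF)};
\item every tract $F$ admitting morphisms $f_i$ to locally fused tracts such that a sum is null whenever all of its images are null, and in particular every product of locally fused tracts;
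\item every tropical extension of a locally fused tract;
\item Krasner's hyperfield $K/(1+\fa)$, where $\fa$ is a proper ideal in a valuation ring with fraction field $K$.
\end{enumerate}
\end{prop}

The hyperfields in (4) need not be stringent, and in general they cannot be obtained from (1) by means of (2); see Example~\ref{ex:krasner}. Part (2) answers the question of Baker and Zhang. The following special case of the theorem gives an answer that makes no mention of valuations.

\begin{cor}\label{cor:R}
A fuzzy tract is perfect if it satisfies:
\begin{itemize}
\item[(R)] If $\sigma^2$, $\nu$ and $\sigma+\nu$ are null, then $\sigma$ is null.
\end{itemize}
Fuzzy tracts satisfying \textup{(R)} include all stringent hyperfields and partial fields, and they are closed under products.
\end{cor}

\begin{proof}
Let $\sigma$ be nilpotent and locally null. Then $\sigma+\nu\in N$ for some $\nu\in N$, so $\sigma^j+\sigma^{j-1}\nu\in N$ for all $j\geq1$. By (R), $\sigma^{2j}\in N$ implies $\sigma^j\in N$. Since $\sigma^{2^m}\in N$ for large $m$, we get $\sigma\in N$. Thus (LF) holds and Theorem~\ref{thm:main} applies.

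In a partial field, $\nu$ and $\sigma+\nu$ can vanish only if $\sigma$ does. In a stringent hyperfield, a non-null sum $\sigma$ has a singleton $\{u\}$ as its hypersum \cite[Section 2.2]{BZ}, so $\sigma^2$ has hypersum $\{u^2\}$ and is not null. Finally, (I), (FR6) and (R) can be checked in a product one factor at a time.
\end{proof}

\subsection{Necessary and sufficient conditions}

Call a tract {\bf reduced} if $\sigma^2\in N$ implies $\sigma\in N$.

\begin{thm}\label{thm:reduced}
Every perfect tract is fuzzy. For a reduced tract, the properties of being perfect, fuzzy, and locally fused are equivalent.
\end{thm}

For reduced tracts (LF) comes for free. Here is a classical family in which (LF) is a real restriction and is still necessary.

\begin{thm}\label{thm:quadratic}
Let $K$ be an infinite field of characteristic different from $2$, and let $H=K/K^{\times2}$ be its hyperfield of square classes. The following are equivalent:
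\begin{enumerate}
\item $H$ is perfect.
\item $H$ is locally fused.
\item Every nondegenerate quadratic form over $K$ of dimension at least $3$ which is indefinite at all orderings of $K$ is isotropic.
\end{enumerate}
\end{thm}

For arbitrary tracts, local fusion is not necessary for perfection (Remark~\ref{rem:notnec}). Our last theorem shows that no axiom of the usual kind can be both necessary and sufficient.

A {\bf rule of width $k$} specifies, for each abelian group $G$ with a distinguished element $-1$ and each $k$-tuple $\alpha_1,\dots,\alpha_k\in\NN[G]$, a collection of permitted subsets of $\{1,\dots,k\}$. A tract satisfies the rule if $\{i:\alpha_i\in N\}$ is permitted for every $k$-tuple of sums. Each of (I), (F), (SF), (MSF), (FR6) and (R) is a rule of width at most $4$. Any finite list of rules is equivalent to a single rule.

\begin{thm}\label{thm:width}
For every $k$ there is a non-perfect tract $F$ with the following property. Given any sums $\alpha_1,\dots,\alpha_k$ over $F$, there is a perfect tract with the same multiplicative group and the same element $-1$ in which exactly the same $\alpha_i$ are null. Consequently, no rule of finite width is equivalent to perfection.
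\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec:axioms} is purely algebraic and proves Proposition~\ref{prop:class}. Section~\ref{sec:matroids} collects the facts we need about matroids over tracts. Theorems~\ref{thm:main} and~\ref{thm:reduced} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:quadratic} in Section~\ref{sec:quadratic}, and Theorem~\ref{thm:width} in Section~\ref{sec:width}. Section~\ref{sec:comparison} relates our arguments to earlier ones.

\section{Fuzzy tracts and fusion axioms}\label{sec:axioms}

\subsection{Two substitution rules}

Note that (I) is the case $z=0$ of (F), and that (I) implies $\alpha^\circ\in N$ for every sum $\alpha$.

\begin{lemma}\label{lem:sub}
Let $F$ be a tract.
\begin{enumerate}
\item Assume \textup{(F)}. If $u\in F$, $u\approx\delta$ and $\alpha+\lambda u\in N$, then $\alpha+\lambda\delta\in N$.
\item Assume \textup{(FR6)}. If $\alpha+\gamma\in N$ and $\beta-\gamma\in N$, then $\gamma(\alpha+\beta)\in N$. In particular, fuzzy tracts satisfy \textup{(F)}.
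\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (F) with the null sum $\ell\delta-\ell u$ once for each term $\ell$ of $\lambda$. For (2), multiply the relations $\alpha\approx-\gamma$ and $\gamma\approx\beta$.
\end{proof}

Partial fields are clearly fuzzy. That hyperfields are fuzzy is known (cf.~\cite{GJL}), and can be seen as follows. They satisfy (F) by \cite[Section 2.1]{BZ}. If $\alpha\approx\beta$ and $\gamma\approx\delta$, there are elements $u,v$ of the hyperfield with $\alpha\approx u\approx\beta$ and $\gamma\approx v\approx\delta$. Lemma~\ref{lem:sub}(1) gives $\alpha\gamma\approx uv\approx\beta\delta$, and then (F) gives $\alpha\gamma\approx\beta\delta$.

\subsection{Strong fusion implies local fusion}

We will use (MSF) in the following form:
\begin{equation}\label{eq:S}
x\notin N,\quad x\approx y,\quad \alpha+x\in N,\quad \|\alpha+y\|\geq4\qquad\Longrightarrow\qquad\alpha+y\in N.
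\end{equation}
Here $x$ and $y$ are arbitrary sums.

\begin{lemma}\label{lem:MSFfuzzy}
A tract satisfying \textup{(MSF)} is fuzzy.
\end{lemma}

\begin{proof}
A nonzero null sum has at least two terms, so (MSF) implies (I). Axiom (F) with $z\neq0$ is trivial if $\alpha$ or $\beta$ has one term, and otherwise it follows from (MSF).

Now let $\alpha\approx\beta$ and $\gamma\approx\delta$. If $\alpha$ and $\beta$ are both null, then $\alpha\gamma-\beta\delta\in N$ by (I). By symmetry, we may therefore assume $\alpha\notin N$. If $\alpha\in F$ or $\gamma\in F$, apply Lemma~\ref{lem:sub}(1) to the null sum $\alpha\gamma-\alpha\delta$ or $\alpha\gamma-\beta\gamma$, respectively. Otherwise $\|\alpha\gamma\|\geq4$. Starting from $\alpha\gamma-\alpha\delta$, we can then use \eqref{eq:S} to replace $-d\alpha$ by $-d\beta$ for one term $d$ of $\delta$ at a time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}\textup{(1)}]
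By Lemma~\ref{lem:MSFfuzzy}, only (LF) remains. Suppose that $\sigma\notin N$ is nilpotent and locally null. Then $\|\sigma\|\geq4$. Write $x\lhd y$ if $x+y^\circ\in N$. Below, $x,y,w$ denote elements of $F^\times\sigma$, so they are non-null and have at least four terms.

If $\nu\in N$, then $x+\nu\approx x$. Hence \eqref{eq:S} gives
\begin{equation}\label{eq:remove}
\nu\in N,\quad x+\nu\notin N,\quad x+\nu+\alpha\in N\qquad\Longrightarrow\qquad x+\alpha\in N.
\end{equation}
Applying this repeatedly, we see that
\begin{equation}\label{eq:oneterm}
x\lhd\gamma\qquad\Longrightarrow\qquad x\lhd h\ \text{ for some term $h$ of $\gamma$}.
\end{equation}

\medskip
{\bf Step 1:} {\it If $x\lhd y$ and $y\lhd w$, then $x\lhd w$.}

Suppose that $x+w^\circ\notin N$. Since $y\approx x+y$ and $y+w^\circ\in N$, we have $x+y+w^\circ\in N$ by \eqref{eq:S}. By \eqref{eq:remove}, $x+y\in N$, that is, $y\approx-x$. Using \eqref{eq:S} on $y+w^\circ$ again gives $-x+w^\circ\in N$. Multiplying by $-1$, we reach a contradiction.

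\medskip
{\bf Step 2:} {\it There is no $u\in F^\times$ with $\sigma\approx u$.}

Let $k\geq2$ be minimal with $\sigma^k\in N$, and write $\sigma^k=\sum_t t\sigma$, where $t$ runs over the terms of $\sigma^{k-1}$. If $\sigma\approx u$, we can use \eqref{eq:S} to replace each $t\sigma$ by $tu$ in turn, since at least $\|\sigma^{k-1}\|\geq4$ terms are always present. Thus $u\sigma^{k-1}\in N$, contrary to the choice of $k$.

\medskip
{\bf Step 3:} {\it The relation $\sigma\lhd\sigma$ does not hold.}

Otherwise, by \eqref{eq:oneterm}, we can write $\sigma=z+\tau$ with $z\in F^\times$ and $\sigma\lhd z$. The latter says that $z-\sigma\approx z$, and $z-\sigma\notin N$ by Step 2. Since $\tau+(z-\sigma)=\sigma^\circ$ is null, \eqref{eq:S} shows that $\tau+z=\sigma$ is null, which is false.

\medskip
By Steps 1 and 3, the set $P=\{g\in F^\times:\sigma\lhd g\sigma\}$ is closed under multiplication and does not contain $1$. No nontrivial nonnegative rational combination of its elements can therefore vanish in $F^\times\otimes\QQ$. By Zorn's lemma, $F^\times\otimes\QQ$ has a total order in which the image of $P$ is strictly positive. This gives a valuation with $|g|>1$ for all $g\in P$.

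Take $z_1$ and $\gamma$ as in Definition~\ref{df:local} for this valuation. By \eqref{eq:oneterm}, $\sigma\lhd h$ for some term $h$ of $\gamma$. Put $g=h/z_1$, so that $|g|\leq1$. Since $h$ is a term of $g\sigma$, axiom (I) gives $\sigma\lhd g\sigma$. Hence $g\in P$, a contradiction.
\end{proof}

\subsection{Products, tropical extensions, and valued fields}\label{sec:closure}

\begin{proof}[Proof of Proposition~\ref{prop:class}\textup{(2)}]
Axioms (I) and (FR6) can be checked after applying each $f_i$. Morphisms preserve nilpotence. They also preserve local nullity, because valuations pull back. So if $\sigma$ is nilpotent and locally null, then every $f_i(\sigma)$ is null, and hence $\sigma$ is null.
\end{proof}

Let $F_0$ be a tract, and let $w$ be a homomorphism with kernel $F_0^\times$ from an abelian group $G$ onto a totally ordered group. For $0\neq\alpha\in\NN[G]$, let $w(\alpha)$ be the largest value of $w$ on a term of $\alpha$, and let $\init(\alpha)$ be the sum of the terms attaining it. The associated {\bf tropical extension} of $F_0$ (cf.~\cite{BS,Smith}) has multiplicative group $G$. A nonzero sum $\alpha$ is null in it if $g\init(\alpha)\in N_{F_0}$ for some $g\in G$.

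\begin{proof}[Proof of Proposition~\ref{prop:class}\textup{(3)}]
Axiom (I) is immediate, and it implies (FR6) when one of the four sums is zero. Let $\alpha\approx\beta$ and $\gamma\approx\delta$ with all four sums nonzero. If $w(\alpha)=w(\beta)$ and $w(\gamma)=w(\delta)$, use (FR6) in $F_0$. If not, consider either of the products $\alpha\gamma$, $\beta\delta$ on which $w$ is maximal. One of its factors has a larger value of $w$ than its partner under $\approx$, so this factor is null, and so is the product. Hence $\alpha\gamma-\beta\delta$ is null.

Let $\sigma\neq0$ be nilpotent and locally null. Rescale it so that $w(\sigma)=1$. Then $\tau=\init(\sigma)$ is nilpotent in $F_0$, and it suffices to show that $\tau$ is locally null in $F_0$.

A valuation $|\cdot|$ on $F_0^\times$ extends to $G$ once its value group is replaced by the divisible hull. Apply Definition~\ref{df:local} to $\sigma$ and the lexicographic valuation $(w,|\cdot|)$. The terms of the resulting sum $\gamma$ satisfy $w\leq1$. Let $\gamma_0$ consist of those with $w=1$. Then $\tau+\gamma_0^\circ=\init(\sigma+\gamma^\circ)$ is null in $F_0$. If $\|\tau\|\geq4$, then $z_2$ and $z_4$ are the second and fourth terms of $\tau$, so $\gamma_0$ obeys the required bound. If $\|\tau\|\leq3$, then either $\|\sigma\|\leq3$ or $w(z_2z_4)<1$, and in both cases $\gamma_0=0$.
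\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}\textup{(4)}]
The quotient $H=K/(1+\fa)$ is a hyperfield \cite{Krasner}, so it is fuzzy. The valuation of $K$ descends to $H^\times$. If $a_1,\dots,a_n\in K^\times$ and $|a_1|$ is maximal, then the sum of their classes is null exactly when
\[
a_1+\dots+a_n\ \in\ a_1\fa+\dots+a_n\fa\ =\ a_1\fa .
\]
Adding terms $g$ and $-g$ with $|g|\leq|a_1|$ changes neither side of this condition. Hence every locally null sum is null.
\end{proof}

\begin{ex}\label{ex:krasner}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $K$, and let $H=K/(1+\pi^2\cO)$. Consider the two-term sums
\[
\alpha=[\pi^2-\pi]-[\pi^2],\qquad \beta=[\pi]+[\pi^2],\qquad \gamma=[1+\pi]-[1].
\]
By the description above, $\alpha+\gamma$ and $\beta-\gamma$ are null, while $\gamma$ and $\alpha+\beta$ are not. So $H$ violates (MSF). It is not reduced either, since $\gamma^2$ is null.

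In fact, every morphism $f$ from $H$ to a tract satisfying (MSF) sends $\alpha+\beta$ to a null sum. If $f(\gamma)$ is not null, this is (MSF). If $f(\gamma)$ is null, then $f([1+\pi])=1$. As $[\pi^2-\pi]=-[\pi][1+\pi]^{-1}$, we then have $f(\alpha+\beta)=f(\beta)^\circ$. Thus the perfection of $H$ does not follow from \cite[Theorem 4.1]{BZ} by taking products and subtracts.
\end{ex}

\section{Matroids over tracts}\label{sec:matroids}

For $X,Y\in\NN[F^\times]^E$, put $X\cdot Y=\sum_{e\in E}X(e)Y(e)$. (One may twist this product by an involution of $F$. Applying the involution to all cocircuits and covectors removes the twist, so nothing is lost.)

We use the description of a (strong) {\bf $F$-matroid} $M$ as a dual pair \cite[Section 3]{BB}. It consists of a matroid on a finite set $E$ and, for each of its circuits and cocircuits, an element of $F^E$ with that support, given up to scaling by $F^\times$. These elements are the {\bf circuits} $C$ and {\bf cocircuits} $D$ of $M$, and they must satisfy $C\cdot D\in N$. The dual $M^*$ interchanges the two families. We need two facts from \cite[Section 3]{BB}.

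\begin{itemize}
\item[(M1)] For $e\in E$ there are $F$-matroids $M\backslash e$ and $M/e=(M^*\backslash e)^*$ on $E-e$, and these operations commute for distinct elements. Every circuit of $M\backslash e$ is the restriction of a circuit of $M$ vanishing at $e$. Every cocircuit of $M\backslash e$ is the restriction of a cocircuit of $M$.
\item[(M2)] There is a function $\varphi$ from the bases of $M$ to $F^\times$ (the Grassmann--Pl\"ucker function) with the following property. If $B$ is a basis, $e\notin B$, and $C$ is the circuit supported in $B+e$ with $C(e)=1$, then $C(b)=\pm\varphi(B-b+e)/\varphi(B)$ for all $b\in B$ with $C(b)\neq0$.
\end{itemize}

Following \cite{BZ}, let $\cV(M)$ be the set of $X\in\NN[F^\times]^E$ with $D\cdot X\in N$ for all cocircuits $D$, and let $\cV^*(M)=\cV(M^*)$. Their elements are the {\bf generalized vectors} and {\bf generalized covectors}, and those lying in $F^E$ are the vectors and covectors. The $F$-matroid $M$ is {\bf strongly perfect} if $X\cdot Y\in N$ for all $X\in\cV(M)$ and $Y\in\cV^*(M)$. By \cite[Theorem 3.7]{BZ}, a tract is perfect if and only if all matroids over it are strongly perfect.

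From (M1) we get the following, together with its dual:
\begin{itemize}
\item[(M3)] If $X\in\cV(M)$, then $X|_{E-e}\in\cV(M/e)$. If moreover $X(e)=0$, then $X|_{E-e}\in\cV(M\backslash e)$.
\end{itemize}
In particular, we may delete an element with $X(e)=0$, or contract an element with $Y(e)=0$, without changing $X\cdot Y$. So in studying $X\cdot Y$ we can always assume that $X$ and $Y$ have {\bf full support}.

\begin{prop}\label{prop:necessary}
A perfect tract is fuzzy.
\end{prop}

\begin{proof}
We use strong perfection for two matroids on two elements. If both elements are loops and $\alpha,\beta\in N$, then $(1,1)\in\cV(M)$ and $(\alpha,\beta)\in\cV^*(M)$. This gives (I). Next let $M$ have circuit $(1,-1)$ and cocircuit $(1,1)$. If $\alpha\approx\beta$ and $\gamma\approx\delta$, then $(\alpha,-\beta)\in\cV(M)$ and $(\gamma,\delta)\in\cV^*(M)$. This gives (FR6).
\end{proof}

\section{Locally fused tracts are strongly perfect}\label{sec:main}

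The two hypotheses of (LF) are supplied by two independent arguments. The first involves no induction: it applies the fusion axiom along a spanning forest attached to a well-chosen basis.

\begin{prop}\label{prop:local}
Let $F$ satisfy \textup{(F)}, and let $M$ be an $F$-matroid. If $X\in\cV(M)$ and $Y\in\cV^*(M)$, then $\sigma=X\cdot Y$ is locally null.
\end{prop}

\begin{proof}
Assume that $X$ and $Y$ have full support. Fix a valuation, and write $\sigma=z_1+\dots+z_n$ as in Definition~\ref{df:local}. For a nonzero sum $\alpha$, let $|\alpha|$ be the largest valuation of a term of $\alpha$. Note that $|-1|=1$. Choose a basis $B$ which maximizes
\[
|\varphi(B)|^2\prod_{b\in B}\frac{|X(b)|}{|Y(b)|}.
\]
For $e\notin B$ and $b\in B$, let $C_e$ and $D_b$ be the fundamental circuit and cocircuit, scaled so that $C_e(e)=D_b(b)=1$. Since $C_e\cdot D_b=C_e(b)+D_b(e)$ is null, we may put $a_{be}:=D_b(e)=-C_e(b)$. If $a_{be}\neq0$, then (M2) and a comparison of $B$ with $B-b+e$ give
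\begin{equation}\label{eq:optimal}
|a_{be}|^2\leq\frac{|X(b)|\,|Y(e)|}{|Y(b)|\,|X(e)|}.
\end{equation}

We now build a simple bipartite graph. On one side there is a vertex $(b,y)$ for each $b\in B$ and each term $y$ of $Y(b)$, with {\bf label} $yX(b)$. On the other there is a vertex $(e,x)$ for each $e\notin B$ and each term $x$ of $X(e)$, with label $xY(e)$. The labels are nonzero and add up to $\sigma$. When $a_{be}\neq0$, we join $(b,y)$ to $(e,x)$ by an edge of {\bf weight} $a_{be}xy\in F^\times$.

Each vertex carries a null sum, namely
\[
y\,(D_b\cdot X)=yX(b)+\sum_{(e,x)}a_{be}xy\qquad\text{or}\qquad x\,(C_e\cdot Y)=xY(e)-\sum_{(b,y)}a_{be}xy.
\]
Thus the weight of an edge occurs with opposite signs in the null sums at its two ends. Since $|x|\leq|X(e)|$ and $|y|\leq|Y(b)|$, inequality \eqref{eq:optimal} bounds the weight in terms of the labels at the two ends:
\begin{equation}\label{eq:edge}
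|a_{be}xy|^2\leq|yX(b)|\cdot|xY(e)|.
\end{equation}

Choose a spanning forest greedily, taking the edges in decreasing order of the valuations of their weights. Apply (F) along each edge of the forest, and then add the null sums obtained from the different components. The result is
\[
\sigma+\gamma^\circ\in N,
\]
where $\gamma$ is the sum of the weights of the edges outside the forest.

Let $g$ be the weight of such an edge. This edge closes a cycle with the forest, and by the greedy choice $|g|$ is minimal on that cycle. The cycle has at least four vertices, whose labels contribute distinct terms to $\sigma$. Hence $n\geq4$, and some vertex on the cycle has a label of valuation at most $|z_4|$. At least one of its two neighbors on the cycle has a label of valuation at most $|z_2|$. Applying \eqref{eq:edge} to the edge between these two vertices gives $|g|^2\leq|z_2z_4|$.
\end{proof}

The second argument adapts the induction of \cite{DW} and \cite{BZ}. Where those papers cancel a non-null sum, we use Lemma~\ref{lem:sub}(2) and pay with a factor of $X\cdot Y$.

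\begin{prop}\label{prop:nilpotent}
Let $F$ be fuzzy, and let $M$ be an $F$-matroid on $E$. Suppose that all $F$-matroids with fewer than $|E|$ elements are strongly perfect. If $X\in\cV(M)$ and $Y\in\cV^*(M)$, then $\sigma=X\cdot Y$ is nilpotent.
\end{prop}

\begin{proof}
If $E$ is empty, then $\sigma=0$. If $E=\{e\}$, then $e$ is a loop or a coloop, so $Y(e)$ or $X(e)$ is null and $\sigma\in N$. Assume from now on that $|E|\geq2$. Put $s_e=X(e)Y(e)$ and $s_A=\sum_{e\in A}s_e$.

\medskip
{\bf Step 1:} {\it For every $e\in E$ we have $\sigma Y|_{E-e}\in\cV^*(M/e)$ and $\sigma X|_{E-e}\in\cV(M\backslash e)$.}

By duality it is enough to prove the first assertion. Let $C$ be a circuit of $M$, and put $\gamma=\sum_{f\neq e}C(f)Y(f)$. By (M1), we have to show that $\sigma\gamma\in N$. If $C(e)=0$, then $\gamma$ itself is null. So we may assume $C(e)=1$, in which case $\gamma\approx-Y(e)$.

Define $Z(f)=X(f)-X(e)C(f)$ for $f\neq e$. For a cocircuit $D$ of $M$, we have
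\[
\sum_{f\neq e}D(f)X(f)+X(e)D(e)\in N\qquad\text{and}\qquad D(e)\approx-\sum_{f\neq e}D(f)C(f).
\]
Lemma~\ref{lem:sub}(1) gives $\sum_{f\neq e}D(f)Z(f)\in N$. Thus $Z\in\cV(M\backslash e)$. Now $Y|_{E-e}\in\cV^*(M\backslash e)$ and $M\backslash e$ is strongly perfect, so
\[
s_{E-e}\approx X(e)\gamma.
\]
Multiplying this by $\gamma\approx-Y(e)$ and using (FR6), we obtain $\gamma(s_{E-e}+s_e)=\gamma\sigma\in N$.

\medskip
{\bf Step 2:} {\it If $A\subseteq E$ has one or two elements, then $\sigma^2s_{E-A}\in N$.}

By Step 1 and (M3), the restrictions of $\sigma X$ and $\sigma Y$ to $E-A$ are a generalized vector and a generalized covector of $M/e$ if $A=\{e\}$, and of $M/e\backslash f$ if $A=\{e,f\}$. These minors are strongly perfect.

\medskip
{\bf Step 3:} {\it The sum $\sigma$ is nilpotent.}

Let
\[
N'=\{\alpha:\sigma^k\alpha\in N\text{ for some }k\geq1\}.
\]
This is an ideal containing $N$, and it inherits (FR6) from $N$. We must show that $1\in N'$. Call a sum $\gamma$ {\bf regular} if $\gamma\alpha\in N'$ implies $\alpha\in N'$. The proof of Lemma~\ref{lem:sub}(2) applies to $N'$ and shows that
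\begin{equation}\label{eq:regular}
\gamma\text{ regular},\quad\alpha+\gamma\in N',\quad\beta-\gamma\in N'\qquad\Longrightarrow\qquad\alpha+\beta\in N'.
\end{equation}

Clearly $\sigma$ is regular. Let $A$ have one or two elements. Then $\sigma=s_A+s_{E-A}$, and $s_{E-A}\in N'$ by Step 2. Therefore $s_A\alpha\in N'$ implies $\sigma\alpha\in N'$, so $s_A$ is regular. Moreover, $\sigma-s_A=s_A^\circ+s_{E-A}\in N'$. For $e\neq f$ and any sum $\alpha$, two applications of \eqref{eq:regular} now give
\[
\alpha+s_e+s_f\in N'\quad\Longrightarrow\quad\alpha+\sigma\in N'\quad\Longrightarrow\quad\alpha+s_e\in N'.
\]
Start from $s_{E-e_0}\in N'$ for some $e_0\in E$, and remove summands in this way until only one is left. We find that $s_e\in N'$ for some $e$. Since $s_e$ is regular, $1\in N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|E|$ that every $F$-matroid $M$ on $E$ is strongly perfect. Let $X\in\cV(M)$ and $Y\in\cV^*(M)$. By Lemma~\ref{lem:sub}(2) and Proposition~\ref{prop:local}, $X\cdot Y$ is locally null. By Proposition~\ref{prop:nilpotent}, it is nilpotent. So it is null by (LF). The statement about weak matroids holds for every perfect tract \cite[Section 3]{BB}.
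\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Perfect tracts are fuzzy by Proposition~\ref{prop:necessary}. In a reduced fuzzy tract every nilpotent sum is null, so (LF) holds. Locally fused tracts are perfect by Theorem~\ref{thm:main}.
\end{proof}

\section{Hyperfields of square classes}\label{sec:quadratic}

Let $K$ and $H$ be as in Theorem~\ref{thm:quadratic}. We identify a nonzero sum $a_1+\dots+a_n$ over $H$ with the diagonal form $\langle a_1,\dots,a_n\rangle$. Since $K$ is infinite, an isotropic diagonal form has a zero with no vanishing coordinate. Hence a nonzero sum is null exactly when it is isotropic. Write $D(\psi)$ for the set of nonzero values of a form $\psi$.

A form is {\bf weakly isotropic} if the orthogonal sum of some number of copies of it is isotropic. We use the following theorem of Prestel and Elman--Lam--Prestel \cite{Prestel,ELP}: if $\langle1,a,b,-ab\rangle$ is weakly isotropic for all $a,b\in K^\times$, then every form which is indefinite at all orderings is weakly isotropic. (If $K$ has no orderings, all forms are weakly isotropic.)

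\begin{lemma}\label{lem:binary}
Suppose that $H$ is perfect, and let $\alpha=z_1+z_2$ and $\beta=z_3+z_4$ with $z_i\in H^\times$. If $\alpha\beta$ is null, then so is $\alpha+\beta$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $\beta$ are anisotropic. Since $z_1\beta+z_2\beta$ is isotropic, there is $b\in H^\times$ with $bz_1,-bz_2\in D(\beta)$. Likewise there is $c\in H^\times$ with $cz_4,-cz_3\in D(\alpha)$. Define an alternating function $p$ on pairs from $\{1,2,3,4\}$ by
\[
p_{12}=b,\qquad p_{34}=c,\qquad p_{13}=p_{14}=p_{23}=p_{24}=1.
\]
The Pl\"ucker sum $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=bc-1+1$ is null. So we obtain an $H$-matroid with underlying matroid $U_{2,4}$. Its circuit on $\{i<j<k\}$ has entries $p_{jk},-p_{ik},p_{ij}$, and its cocircuits are the rows of $(p_{ij})$.

The product of $Y=(1,1,1,1)$ with a circuit is $1-1+b$ or $1-1+c$, so $Y$ is a covector. The products of $X=(z_1,z_2,z_3,z_4)$ with the four cocircuits are
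\[
bz_2+\beta,\qquad-bz_1+\beta,\qquad-\alpha+cz_4,\qquad-\alpha-cz_3,
\]
and these are null by the choice of $b$ and $c$. Thus $X$ is a vector, and $X\cdot Y=\alpha+\beta$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
$(3)\Rightarrow(2)$: Hyperfields are fuzzy. A nonzero nilpotent sum is indefinite at every ordering, since the powers of a definite form are definite. If it has at least four terms, it is null by (3). If it has at most three terms and is locally null, it is null by definition.

$(2)\Rightarrow(1)$: This is Theorem~\ref{thm:main}.

$(1)\Rightarrow(3)$: The product of $\langle1,a\rangle$ and $\langle b,-ab\rangle$ is isotropic, so $\langle1,a,b,-ab\rangle$ is isotropic by Lemma~\ref{lem:binary}. By the theorem quoted above, it remains to show that a weakly isotropic form of dimension at least $3$ is isotropic.

Let $w\in D(\langle1,1\rangle)$ and $\alpha=\langle1,-w\rangle$. The form $\alpha^2=\langle1,1,-w,-w\rangle$ is isotropic. By Lemma~\ref{lem:binary} with $\beta=t\alpha$, the form $\alpha+t\alpha=\langle1,t\rangle-w\langle1,t\rangle$ is isotropic for every $t\in K^\times$. Since $D(\langle1,t\rangle)$ is a group, it follows that $w\in D(\langle1,t\rangle)$. If $\dim\psi\geq2$, then each $d\in D(\psi)$ is a value of a subform $d\langle1,t\rangle$ of $\psi$. Hence $D(\psi)$ is stable under multiplication by $w$.

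Now suppose that $\langle a,a\rangle+\psi$ is isotropic, where $\dim\psi\geq2$. Then $-wa\in D(\psi)$ for some $w\in D(\langle1,1\rangle)$. So $-a\in D(\psi)$, and $\langle a\rangle+\psi$ is isotropic. Given an isotropic multiple of a diagonal form of dimension at least $3$, we can therefore remove the extra copies of its entries one at a time. The form itself is thus isotropic.
\end{proof}

For example, $\QQ/\QQ^{\times2}$ is not perfect, because $\langle1,1,-3\rangle$ is indefinite and anisotropic over $\QQ$.

\section{Perfection is not a rule of finite width}\label{sec:width}

Fix $n\geq5$, and let $G$ be the free abelian group on $x_1,\dots,x_n$. All tracts constructed in this section have multiplicative group $G$ and satisfy $-1=1$.

Call a sum {\bf tied} if it is zero or if, for every valuation on $G$, at least two of its terms have maximal valuation. Using a total order on $G$ and its reverse, we see that:
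\begin{itemize}
\item a nonzero sum of distinct elements is not tied;
\item a tied sum with at most three terms is $0$, $g+g$ or $g+g+g$.
\end{itemize}
The tied sums form the null set of a tract $T$. A sum is tied exactly when all of its images in tropical hyperfields are null, and tropical hyperfields are stringent, so they satisfy (SF) \cite[Section 2.2]{BZ}. By Proposition~\ref{prop:class} and Theorem~\ref{thm:main}, $T$ is perfect.

Let $[n]=\{1,\dots,n\}$, and put $\rho_i=\sum_{j\neq i}x_j$ for $i\in[n]$. The {\bf special sums of type $i$} are
\[
g\rho_i\qquad\text{and}\qquad g(\rho_i+x_j)\qquad(g\in G,\ j\neq i).
\]
They have at least $n-1\geq4$ terms. For $I\subseteq[n]$, let $F_I$ be the tract whose null sums are the tied sums, the special sums of the types $i\in I$, and all sums with more than $n$ terms.

\begin{prop}\label{prop:FI}
The tract $F_I$ is perfect if and only if $I\neq[n]$.
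\end{prop}

\begin{proof}
Let $I=[n]$. Take $U_{2,n}$ with the indicator functions of its circuits and cocircuits. A circuit and a cocircuit never meet in exactly one element, so this is an $F_I$-matroid. Then $Y=(1,\dots,1)$ is a covector. Also $X=(x_1,\dots,x_n)$ is a vector, since its products with the cocircuits are the $\rho_i$. But $X\cdot Y=x_1+\dots+x_n$ has exactly $n$ terms, all distinct, so it is not null.

\medskip
Now let $I\neq[n]$, and let $X$ and $Y$ be a vector and a covector of an $F_I$-matroid $M$ on $E$. We may assume that they have full support, so that $M$ has no loops or coloops. We may also assume $|E|\leq n$, as otherwise $X\cdot Y$ is null. For circuits $C$ and cocircuits $D$, each of the sums $C\cdot D$, $C\cdot Y$ and $D\cdot X$ is then tied or special.

If all of these sums are tied, then $M$, $X$ and $Y$ are defined over $T$, and $X\cdot Y$ is tied. No sum $C\cdot D$ is special, because the supports of $C$ and $D$ have total size at most $|E|+2<2(n-1)$. By duality, we may therefore assume that $D_0\cdot X$ is special for some cocircuit $D_0$. The hyperplane complementary to $D_0$ has at most one element, so $M$ has rank at most $2$.

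Multiply $X$ and all circuits coordinatewise by $Y$, and divide $Y$ and all cocircuits by $Y$. None of our products changes, and now $Y=(1,\dots,1)$. For each circuit $C$, the null sum $C\cdot Y$ has at most three terms, so $C$ is constant on its support. Any two elements of a cocircuit form its intersection with some circuit, so each cocircuit is also constant on its support. Hence
\begin{equation}\label{eq:hyperplane}
\sum_{f\notin P}X(f)\ \text{ is null for every hyperplane $P$ of $M$}.
\end{equation}

\medskip
{\bf Case 1:} $M$ has rank $1$.

Taking $P=\emptyset$ in \eqref{eq:hyperplane} shows that $X\cdot Y$ is null.

\medskip
{\bf Case 2:} $M$ has rank $2$.

Here $|E|=n$ and $D_0$ has $n-1$ elements. After scaling $X$ and renaming the elements, we have $E=[n]$ and $X(j)=x_j$ for all $j\neq i$, for some $i\in I$. If $X(i)=x_j$ for some $j\neq i$, then $X\cdot Y=\rho_i+x_j$ is null and we are done.

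Suppose instead that the values of $X$ are distinct. Let $j\neq i$, and let $P$ be the hyperplane containing $j$. The sum in \eqref{eq:hyperplane} is nonzero and has distinct terms, so it equals $g\rho_{i'}$ for some $g\in G$ and $i'\in I$. In particular $P=\{j\}$, and
\[
X(i)+\sum_{l\neq i,j}x_l=g\rho_{i'}.
\]
For $l\neq l'$, the quotient $x_l/x_{l'}$ determines both $l$ and $l'$. This forces $g=1$, then $X(i)=x_i$, and then $i'=j$. Thus every $j\neq i$ lies in $I$, contradicting $I\neq[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Take $n\geq5$ with $n>k$, and let $F=F_{[n]}$. It is not perfect, by Proposition~\ref{prop:FI}. Given $\alpha_1,\dots,\alpha_k$, choose a type for each of them that is special, and let $I$ be the set of chosen types. Then $|I|\leq k<n$, so $F_I$ is perfect. Each $\alpha_i$ is null in $F_I$ exactly when it is null in $F$. It follows that a rule of width $k$ which holds in all perfect tracts also holds in $F$.
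\end{proof}

\begin{rem}\label{rem:notnec}
The perfect tracts $F_I$ with $I\neq[n]$ are not locally fused. The sum $x_1+\dots+x_n$ is not null in them. It is nilpotent and locally null (take $\gamma=z_4$), because all sums with more than $n$ terms are null.
\end{rem}

\section{Comparison with earlier work}\label{sec:comparison}

Dress and Wenzel \cite[Theorem 2.7]{DW} prove perfection for weakly distributive fuzzy rings satisfying a cancellation axiom (FR6$''$). For simplified fuzzy rings this axiom implies (SF) \cite[Section 5]{BZ}, so in that setting their theorem is contained in Theorem~\ref{thm:main}. Their axiom holds when the null set is a prime ideal. The sufficiency part of Theorem~\ref{thm:reduced} should be viewed as the extension of that case from prime to radical ideals.

\medskip

The outline of Proposition~\ref{prop:nilpotent} comes from \cite{DW} and \cite{BZ}: one eliminates an element against a circuit, and then compares the sums obtained by omitting one or two elements. The new point is that (I) and (FR6) alone make a minimal counterexample nilpotent. Choosing a basis of maximal weight, as in Proposition~\ref{prop:local}, is a standard device for valuated matroids, and it also underlies the residue and initial matroids of \cite{BP,Smith}. Here it is used for all valuations of the multiplicative group, whether or not they respect the null set. The trivial valuation recovers, for tracts satisfying (F), the orthogonality statement for sums with at most three terms in \cite[Section 4]{BZ}.

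\medskip

The tracts used for Theorem~\ref{thm:width} are not hyperfields. Theorems~\ref{thm:reduced} and~\ref{thm:quadratic} characterize perfection for reduced hyperfields and for hyperfields of square classes. We do not know whether some rule of finite width characterizes it among all hyperfields.

\end{document}
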